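\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Products of two conjugates in the isometry group of the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Examples}

\newcommand{\inv}{^{-1}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
  Let $g$ be an unbounded isometry of the Urysohn space. We show that
  every isometry is a product of three conjugates of $g$ and that,
  unless $g$ is an involution, every non-trivial isometry is a product
  of two. This replaces the bound eight of Tent and Ziegler by the
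  exact value for each $g$. Modulo bounded isometries two conjugates
  always suffice.
\end{abstract}

\section{Introduction}

Let $G$ be the isometry group of the complete Urysohn space $\U$, and
let $B$ consist of the isometries of bounded displacement. Tent and
Ziegler \cite[Theorem 2.12]{TZ} proved that $G/B$ is simple by writing
an arbitrary element of $G$ as a product of eight conjugates of any
given $g\notin B$. They derived this from a theorem on structures with
a stationary independence relation. That theorem has since been
extended to other structures (see \cite{Li} and the account in
\cite{BSWY}), but as far as we know eight is still the best published
bound for $\U$.

We determine the exact number of conjugates for every $g\notin B$.
Three conjugates of $g$ always give all of $G$. If $g$ is not an
involution, two conjugates give every element except possibly the
identity. It follows that the optimal number is two if $g^2\neq1$ and
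$g$ is conjugate to $g\inv$, and that it is three otherwise. In the
simple group $G/B$, the square of every non-trivial conjugacy class is
the whole group.

The closest results known to us concern countable structures. Truss
\cite{Truss} showed that a non-trivial automorphism of the random
graph is a product of three conjugates of any other non-trivial
automorphism. Droste \cite{Droste} showed that every permutation of a
countably infinite set is a product of three conjugates of any
permutation of infinite support which is not a fixed-point-free
involution. By Moran \cite{Moran}, a $3$-cycle is not a product of
three fixed-point-free involutions. So the bound three is false in the
general setting of \cite[Theorem 2.7]{TZ}, and we treat only the
Urysohn space.

Our proof does not use Baire category. To write $f$ as a product of
conjugates of $g$, we take one copy of $\U$ for each factor and one
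for $f$, and join them by shorter and shorter links until they
coincide. Section~\ref{S:term} states the theorem and sets up this
construction. Section~\ref{S:disp} provides the end points of the
links. Section~\ref{S:pic} uses planar pictures to control the
shortcuts that links might create, and Section~\ref{S:proof} completes
the proof. Optimality and the group $G/B$ are the subject of
Section~\ref{S:appl}.

\section{Terminology and notation}\label{S:term}

Our main result is the following.

\begin{theorem}\label{T:main}
  Let $g$ be an unbounded isometry of\/ $\U$.
  \begin{enumerate}
  \item If $g^2\ne1$, every $f\in G\setminus\{1\}$ is a product of two
    conjugates of $g$. It is also the product of a conjugate of $g$
    and a conjugate of $g\inv$.
  \item Every $f\in G$ is a product of three conjugates of $g$.
  \end{enumerate}
\end{theorem}

For an isometry $h$ of $\U$ and $n\in\Z$ put
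\[\ell_x(n)=d(x,h^nx),\qquad m(n)=\inf_{x\in\U}\ell_x(n),\qquad
M(n)=\sup_{x\in\U}\ell_x(n)\in[0,\infty].\]
These functions are even, $\ell_x$ is subadditive, and
\begin{equation}\label{e:sub}
  M(n+n')\le M(n)+M(n'),\qquad m(n+n')\le m(n)+M(n').
\end{equation}
The number $\tau=\lim_{n\to\infty}\ell_x(n)/n=\inf_{n\ge1}\ell_x(n)/n$
does not depend on $x$, so $m(n)\ge\tau|n|$. We call $h$
\emph{straight} if $\tau>0$ and $M(n)=n\tau$ for some $n\ge1$. In that
case $\ell_x(n)-\tau|n|$ is bounded for each $x$.

Until the end of Section~\ref{S:proof} we fix an unbounded $g$ and
isometries $g_1,\dots,g_r$ of one of the following two forms.
\begin{itemize}
\item[(I)] $r=3$, $g_1=g$, $g_2\in\{g,g\inv\}$ and $g_3=f\inv$, where
  $g^2\neq1$ and $f\ne1$.
\item[(II)] $r=4$, $g_1=g_2=g_3=g$ and $g_4=f\inv$, where $g^2=1$ and
  $f$ is arbitrary.
\end{itemize}
We want conjugates of the $g_i$ with product $1$. Indices are read
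modulo $r$, and $m_i,M_i$ are the functions $m,M$ belonging to $g_i$.

Let $W=\langle s_1,\dots,s_r\mid s_1^2,\dots,s_r^2\rangle$ and
$c_i=s_is_{i+1}$. The $c_i$ generate the subgroup $\Gamma$ of elements
of even length, and $c_1\cdots c_r=1$. Since $s_ic_is_i=c_i\inv$, a
conjugate of $c_i^n$ in $W$ is a conjugate of $c_i^{\pm n}$ in
$\Gamma$. For $\gamma\in\Gamma$ let $\|\gamma\|\in[0,\infty]$ be the
infimum of $\sum_vM_{i_v}(n_v)$ over all ways of writing $\gamma$ as a
product of conjugates of elements $c_{i_v}^{n_v}$. This function is
subadditive and invariant under inversion and conjugation.

Let $Z$ be the disjoint union of copies $\U_1,\dots,\U_r$ of $\U$,
where $g_i$ acts on $\U_i$. The copies $e_i\in\U_i$ of one fixed point
of $\U$ serve as \emph{base points}. We use two kinds of \emph{steps}
from a point $a\in Z$ to a point $b\in Z$, each with a label in
$\Gamma$ and a length.
\begin{itemize}
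\item A \emph{segment} of \emph{sort} $i$ is a triple $(a,n,b)$ with
  $a,b\in\U_i$ and $n\in\Z$. It has label $c_i^n$, length
  $d(a,g_i^nb)$ and \emph{degree} $|n|$. Its reverse is $(b,-n,a)$.
\item A \emph{link} is a quadruple $(a,\gamma,b,t)$ with an arbitrary
  label $\gamma\in\Gamma$ and length $t\ge0$. Its reverse is
  $(b,\gamma\inv,a,t)$.
\end{itemize}
A \emph{system} $\Lambda$ is a set of links, always taken together
with their reverses. A \emph{path} is a finite sequence of segments
and links of $\Lambda$, each starting where the previous one ends. The
label $\lambda(\pi)$ of a path $\pi$ is the product of the labels of
its steps, and $|\pi|$ is the sum of their lengths.

The group $\Gamma$ acts on $X=\Gamma\times Z$ by left multiplication.
We write $\gamma a$ for $(\gamma,a)$ and $a$ for $(1,a)$. The formula
\[d_\Lambda(\gamma a,\gamma'b)=\inf\bigl\{|\pi|+
\|\lambda(\pi)\inv\gamma\inv\gamma'\| : \pi\text{ is a path from $a$
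  to $b$}\bigr\}\]
defines a $\Gamma$-invariant pseudometric on $X$ with values in
$[0,\infty]$. It resembles the induced actions of Abbott, Hume and
Osin \cite{AHO}, combined with a conjugation invariant norm in the
manner of Graev \cite{Graev}. Note that
$d_\Lambda(x,\gamma x)\le\|\gamma\|$ for all $x\in X$. In particular
$d_\Lambda(x,c_i^nx)\le M_i(n)$.

\begin{definition}
  A system $\Lambda$ is \emph{admissible} if for all $i$ and $n$
  \begin{enumerate}
  \item[\rm(A1)] $d_\Lambda(a,c_i^nb)=d(a,g_i^nb)$ for all
    $a,b\in\U_i$, and
  \item[\rm(A2)] $d_\Lambda(x,c_i^nx)\ge m_i(n)$ for all $x\in X$.
  \end{enumerate}
  If all links have length at least $\eta$, we write $\Lambda-\eta$
  for the system obtained by shortening each of them by $\eta$. We
  call $\Lambda$ \emph{good} if it is finite, $d_\Lambda$ has finite
  values, and $\Lambda-\eta$ is admissible for some $\eta>0$.
\end{definition}

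The inequality $\le$ in (A1) always holds, so lengthening links
preserves admissibility. Most of the paper is devoted to the next
statement.

\begin{proposition}\label{P:link}
  There is a good system. If $\Lambda$ is good, $x\in X$,
  $1\le j\le r$ and $\eps>0$, then there are a good system
  $\Lambda'\supseteq\Lambda$ and a point $z\in\U_j$ with
  $d_{\Lambda'}(x,z)\le\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main} from Proposition~\ref{P:link}]
  Let $Z_0$ be a countable dense subset of $Z$. Build an increasing
  sequence of good systems by applying the proposition in turn to all
  $x\in\Gamma\times Z_0$, all $j$ and all rational $\eps>0$. Let
  $\Lambda$ be the union. Then $d_\Lambda$ is the infimum of the
  pseudometrics of these systems, so it has finite values and
  satisfies (A1).

  Let $\hat X$ be the metric quotient of $(X,d_\Lambda)$. By (A1) the
  copy $\U_i$ gives an isometric embedding $\iota_i\colon\U\to\hat X$
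  with $\iota_ig_i=c_i\iota_i$. Its image is complete, and it is dense
  by construction. So $\iota_i$ is onto. Therefore
  $h_i=\iota_r\inv c_i\iota_r\in G$ is conjugate to $g_i$. Since
  $h_1\cdots h_r=1$ and $h_r=f\inv$, we get $f=h_1\cdots h_{r-1}$.

  This proves the first part, and the second part for involutions. If
  $g^2\ne1$, the first part shows that $g$ has more than one
  conjugate. Choose a conjugate $g'\neq f$ and apply the first part to
  $f(g')\inv$.
\end{proof}

\section{Points with prescribed displacement}\label{S:disp}

Throughout this section $h$ is an arbitrary isometry of $\U$, and
$\ell_x$, $m$ and $M$ refer to $h$. The following proposition takes the
place of \cite[Proposition 4.1]{TZ}, which says that unbounded
isometries move maximally.

\begin{proposition}\label{P:disp}
  Suppose that $h$ extends to an isometry of a metric space
  $Y\supseteq\U$, and that $y\in Y$ satisfies $m\le\ell_y\le M$. Then
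  for every finite $F_0\subset\U$, every $N$ and every $\delta>0$
  there is $z\in\U$ with
  \[|d(z,u)-d(y,u)|<\delta\quad(u\in F_0),\qquad
  |\ell_z(n)-\ell_y(n)|<\delta\quad(|n|\le N).\]
\end{proposition}

We work in the metric ultrapower $\V$ of $\U$ for a non-principal
ultrafilter on $\mathbb N$, whose points are represented by bounded
sequences. The isometry $h$ acts on $\V$. A \emph{type} is a function
$p$ on a non-empty countable $h$-invariant set $F\subset\V$ such that
$|p(u)-p(v)|\le d(u,v)\le p(u)+p(v)$ for all $u,v\in F$. A point
$z\in\V$ \emph{realises} $p$ if $d(z,u)=p(u)$ for all $u\in F$.

We use the countable saturation of $\V$ in two ways. First, together
with the extension property of $\U$ it implies that every type is
realised. Second, countably many weak inequalities on the numbers
$\ell_z(n)$ hold for some realisation $z$ of $p$ as soon as any
finitely many of them hold, up to an arbitrarily small error, for some
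realisation.

For a type $p$ over $F$ put
\[p^-(n)=\sup_{u\in F}|p(u)-p(h^nu)|,\qquad
p^+(n)=\inf_{u\in F}\bigl(p(u)+p(h^nu)\bigr).\]
Every realisation $z$ of $p$ satisfies $p^-\le\ell_z\le p^+$.

\begin{lemma}\label{L:ext}
  Let $p$ be a type over $F$, let $z\in\V$, and let
  $R\colon\Z\to[0,\infty]$ satisfy
  \[|p(u)-d(h^nz,u)|\le R(n)\quad\text{and}\quad
  \ell_z(n-n')\le R(n)+R(n')\]
  for all $u\in F$ and $n,n'\in\Z$. Then
  \[q(x)=\min\Bigl(\inf_{u\in F}\bigl(p(u)+d(u,x)\bigr),\
  \inf_{n\in\Z}\bigl(R(n)+d(h^nz,x)\bigr)\Bigr)\]
  is a type over $F\cup\{h^nz:n\in\Z\}$ which extends $p$, and
  $q(h^nz)\le R(n)$. If $R$ has finite values, then
  \[q^-(n)\le\max\bigl(p^-(n),\ \sup_{n'}|R(n+n')-R(n')|\bigr).\]
\end{lemma}

\begin{proof}
  As an infimum of $1$-Lipschitz functions, $q$ is $1$-Lipschitz.
  Assign the radius $p(u)$ to $u$ and the radius $R(n)$ to $h^nz$. The
  distance between two of these points is at most the sum of their
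  radii, which gives $d(x,x')\le q(x)+q(x')$. The inequality
  $p(u)\le R(n)+d(h^nz,u)$ shows that $q$ extends $p$. For the last
  assertion, compare the infima for $q(x)$ and $q(h^nx)$ term by term
  after translating by $h^n$.
\end{proof}

In the next lemma a point is moved in small steps while its
displacement is kept under control. Melleray
\cite[Section 3.2]{Melleray} used this idea for isometries with
totally bounded orbits.

\begin{lemma}\label{L:steps}
  Let $p$ be a type over $F$.
  \begin{enumerate}
  \item If $n\in\Z$ and $t\ge\max(m(n),p^-(n))$, then $p$ has a
    realisation $z$ with $\ell_z(n)\le t$.
  \item $p$ has a realisation $z$ with $\ell_z\ge\min(M,p^+)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Given $a\in\V$ and $\eps>0$, let $p_0=d(a,\cdot)$ on $F$. Two types
  over $F$ differ by a bounded function. So there are convex
  combinations $p_0,p_1,\dots,p_K=p$ of $p_0$ and $p$ with
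  $|p_{k+1}-p_k|\le\eps$. They are types, with
  $p_k^-\le\max(\ell_a,p^-)$ and $p_k^+\ge\min(\ell_a,p^+)$.

  1. We may assume $n\ne0$. Choose $a$ with $\ell_a(n)\le t+\eps$.
  Suppose that $z$ realises $p_k$ and $\ell_z(n)\le t+3\eps$, as $a$
  does for $k=0$. Lemma~\ref{L:ext} applies to $p_{k+1}$ and $z$ with
  $R(0)=\eps$, $R(n)=t+2\eps$ and $R=\infty$ elsewhere. It yields a
  realisation $z'$ of $p_{k+1}$ with
  \[\ell_{z'}(n)\le d(z',h^nz)+d(z,z')\le t+3\eps.\]
  By induction $p$ has such a realisation, and saturation removes the
  error $3\eps$.

  2. We first show that for every $a$ there is a realisation $z$ of
  $p$ with $\ell_z\ge\mu$, where $\mu=\min(\ell_a,p^+)$. Suppose that
  $z$ realises $p_k$ and $\ell_z\ge\mu-2\eps$. Apply Lemma~\ref{L:ext}
  to $p_{k+1}$ and $z$ with $R(0)=\eps$ and $R=\infty$ elsewhere, and
  let $z'$ realise the resulting type. Then
  \[d(z',h^nz)\ge\min\bigl(p_k^+(n)-\eps,\ \eps+\ell_z(n)\bigr)
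  \ge\mu(n)-\eps\]
  for all $n$, so $\ell_{z'}\ge\mu-2\eps$. Again induction and
  saturation give the assertion.

  Now let $a,b\in\V$ and $T>0$. The type $q=d(a,\cdot)+T$ over the
  orbit of $a$ has $q^-\ge\ell_a$ and $q^+\ge T$. Applying the
  previous paragraph to $q$ and $b$, we find $a'$ with
  $\ell_{a'}\ge\max(\ell_a,\min(\ell_b,T))$. By repeating this we
  obtain a point $a$ with $\ell_a\ge\min(M,p^+)-\eps$ on any given
  finite subset of $\Z$. Apply the previous paragraph to $p$ and this
  point, and use saturation.
\end{proof}

By a \emph{length function} we mean an even subadditive function
$\ell\colon\Z\to[0,\infty)$ with $\ell(0)=0$ such that $\ell-\ell_a$
is bounded for one, and hence every, $a\in\V$.

\begin{lemma}\label{L:upper}
  If $p$ is a type and $\ell\ge\max(m,p^-)$ is a length function, then
  $p$ has a realisation $z$ with $\ell_z\le\ell$.
\end{lemma}

\begin{proof}
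  Any realisation satisfies $\ell_z\le\ell+6\eps$ for some $\eps>0$.
  By saturation it is enough to show that an error $6\eps$ can always
  be improved to $4\eps$, and it is enough to do this for one integer
  at a time. So let $z$ realise $p$, with $\ell_z\le\ell+6\eps$
  everywhere and $\ell_z\le\ell+4\eps$ on a finite set $S$. We want to
  add a given $n_0$ to $S$. Put
  \[R(n)=\begin{cases}
  \eps&\text{if }n=0,\\
  \ell(n)+3\eps&\text{if }n\in S\setminus\{0\},\\
  \ell(n)+5\eps&\text{otherwise.}
  \end{cases}\]
  Then $p^-\le R$ and $\ell_z(n)\le R(n)+R(0)$, and for $n,n'\neq0$
  \[\ell_z(n-n')\le\ell(n)+\ell(n')+6\eps\le R(n)+R(n').\]
  So Lemma~\ref{L:ext} gives an extension $q$ of $p$ with
  $q^-\le\ell+4\eps$. By Lemma~\ref{L:steps}(1), $q$ has a realisation
  $z'$ with $\ell_{z'}(n_0)\le\ell(n_0)+4\eps$. The earlier bounds are
  kept, because $\ell_{z'}(n)\le d(z',h^nz)+d(z,z')\le R(n)+\eps$.
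\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:disp}]
  Let $F\subset\U$ be a non-empty countable $h$-invariant set
  containing $F_0$, and let $p=d(y,\cdot)$ on $F$. Then $\ell=\ell_y$
  is a length function with $\max(m,p^-)\le\ell\le\min(M,p^+)$. It
  suffices to realise $p$ by a point $z\in\V$ with $\ell_z=\ell$, for
  then some term of a sequence representing $z$ is as required.

  By Lemma~\ref{L:steps}(2) there are a realisation $z_0$ of $p$ and a
  number $T\geq0$ with $\ell\le\ell_{z_0}\le\ell+2T$. Let $p',p''$ be
  the types $p$ and $p+T$, in either order. We claim that if $p'$ has
  a realisation $z$ with $\ell\le\ell_z\le\ell+2T$, then $p''$ has a
  realisation $z'$ with $\ell_{z'}=\ell$. Two applications of the
  claim, starting from $z_0$, finish the proof.

  Lemma~\ref{L:ext} applies to $p''$, $z$ and $R=\ell+T$. It gives an
  extension $q$ of $p''$ with $q^-\le\ell$. For all $u\in F$ and
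  $n,n'\in\Z$ we have
  \[p''(u)+d(u,h^nz)\ge p^+(n)+T\ge R(n),\qquad
  R(n')+\ell_z(n-n')\ge R(n).\]
  Hence $q(h^nz)=\ell(n)+T$ for all $n$, and so $q^-=\ell$. The
  realisation $z'$ of $q$ given by Lemma~\ref{L:upper} therefore has
  $\ell_{z'}=\ell$.
\end{proof}

\section{Pictures}\label{S:pic}

We describe a failure of admissibility by a picture, the dual of a van
Kampen diagram, and then count as in small cancellation theory
\cite[Chapter V]{LS}.

A \emph{picture} consists of a closed disc $\Delta$, finitely many
disjoint discs in its interior, called \emph{vertices}, and finitely
many disjoint arcs, called \emph{edges}. The edges have their ends on
the vertices or on $\partial\Delta$ and otherwise avoid these. Each
edge carries one of the letters $s_1,\dots,s_r$. Each vertex has a
\emph{sort} $i$ and a \emph{degree} $n\ge1$, and the letters around it
spell $(s_is_{i+1})^n$. The letters along $\partial\Delta$ form the
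\emph{boundary word}.

The letters crossed by a curve in the complement of the vertices give
an element of $W$ that depends only on the homotopy class of the curve
with fixed end points. Thus a simple closed curve reads a product of
conjugates of the words of the vertices it encloses. Conversely, a
word which equals in $W$ a product of conjugates of elements
$c_{i_v}^{n_v}$, $n_v\ne0$, is the boundary word of a picture with
vertices of sorts $i_v$ and degrees $|n_v|$. To see this, draw one
vertex for each factor, run its edges to the boundary, and surround it
by nested arcs for the conjugating element. Subwords $ss$ of the
boundary word can then be inserted by adding a short edge, and deleted
by joining two neighbouring ends and discarding any closed curve that
arises.

The \emph{word} of a path is the concatenation of the reduced words
for the labels of its steps. If it is the boundary word of a picture,
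each step occupies an arc of $\partial\Delta$, and we may speak of the
edges ending on that step.

\begin{definition}
  A \emph{violation} for $\Lambda$ consists of a closed path $\omega$,
  a picture whose boundary word is the word of $\omega$, and a
  distinguished piece called the \emph{target}. Here a \emph{piece} is
  a segment of $\omega$ or a vertex of the picture. We require that
  \[\text{value of the target}\;>\;\text{total weight of all links of
    $\omega$ and all other pieces},\]
  where the weight and the value of a step are its length, and a
  vertex of sort $i$ and degree $n$ has weight $M_i(n)$ and value
  $m_i(n)$.
\end{definition}

A system which is not admissible has a violation. Indeed, if a path
$\pi$ from $a$ to $b$ witnesses the failure of (A1), close it up with
the target $(b,-n,a)$. If a closed path $\pi$ witnesses the failure of
(A2), then $\lambda(\pi)$ is the product of a conjugate of $c_i^n$ and
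an element $\kappa$ with $|\pi|+\|\kappa\|<m_i(n)$, and the vertex
belonging to $c_i^n$ is the target.

We regard closed paths cyclically. Consecutive segments $(a,n,b)$ and
$(b,n',b')$ may be replaced by $(a,n+n',b')$, which becomes the target
if one of them was the target. By the triangle inequality we still
have a violation. We may also insert segments $(a,0,a)$. So we always
assume that $\omega$ either is a single segment, or consists of
$k\ge1$ links alternating with $k$ segments. In the first case we put
$k=0$. A violation is \emph{minimal} if $k$ is least possible and,
subject to this, the number of vertices is least possible.

\begin{lemma}\label{L:reduced}
  In a minimal violation no edge has both ends on pieces of the same
  sort.
\end{lemma}

\begin{proof}
  Suppose that an edge $e$ has its ends on pieces $P$ and $P'$ of sort
  $i$.

  Suppose first that $P=P'$. Then $e$ and an arc of $P$ bound a disc.
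  As the letters along $P$ alternate, a curve just inside this disc
  reads a word of odd length. But this word represents a product of
  conjugates of words of even length, which is impossible.

  Suppose next that $P\ne P'$ and that $P'$ is a vertex, of degree
  $n'$. Contract $e$, so that $P'$ is absorbed by $P$. One letter $s$
  in the word of $P$ is then replaced by $(s's)^{n'}s$, where
  $\{s,s'\}=\{s_i,s_{i+1}\}$. This changes the element $c_i^n$ read
  along $P$ into $c_i^{n\pm n'}$. So there is a picture in which $P$
  and $P'$ are replaced by a single piece: a vertex of degree
  $|n\pm n'|$ if $P$ is a vertex, and the segment $(a,n\pm n',b)$ if
  $P=(a,n,b)$. If neither $P$ nor $P'$ is the target, the new weight
  is at most the sum of the two old ones. Otherwise we make the new
  piece the target. Its value is at least the old value minus the
  weight of the other piece, by \eqref{e:sub} and the inequalities
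  \[m_i(n')\le d(g_i^nb,g_i^{n\pm n'}b)\le M_i(n').\]
  A vertex of degree $0$ is omitted; it cannot be the target, whose
  value is positive. We have found a violation with fewer vertices.

  Finally suppose that $P$ and $P'$ are different segments. Write
  $\omega=P\pi P'\pi'$, where both $\pi$ and $\pi'$ contain links. The
  edge $e$ cuts $\Delta$ into two discs. Let $\Delta_0$ be the one
  along $\pi$. By symmetry we may assume that the target is neither a
  segment of $\pi$ nor a vertex in $\Delta_0$. A curve just inside
  $\Delta_0$ reads $u\lambda(\pi)v$ with
  $u,v\in\langle s_i,s_{i+1}\rangle$. By parity $u\inv v\inv=c_i^n$
  for some $n$, and $\lambda(\pi)c_i^{-n}$ is a product of conjugates
  of the words of the vertices in $\Delta_0$. Let $\pi$ run from $a$
  to $b$, and put $\sigma=(a,n,b)$. The path $\pi$ followed by the
  reverse of $\sigma$ has fewer than $k$ links, so it gives no
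  violation. Hence $|\sigma|$ is at most $|\pi|$ plus the weight of
  the vertices in $\Delta_0$. Replace $\pi$ by $\sigma$ and delete
  these vertices, which is possible since $uc_i^nv=1$. The result is a
  violation with fewer links.
\end{proof}

For the rest of this section we fix a minimal violation for a system
$\Lambda$. Let $\rho$ be a bound for the word lengths of the labels of
the links in $\Lambda$, and for the distances from their end points to
the respective base points. We write $O(k)$ for a quantity of absolute
value at most $Ck$, where $C$ depends only on the $g_i$, the base
points and $\rho$. Thus $C$ is independent of the lengths of the
links, and $O(k)=0$ if $k=0$.

Vertices other than the target are called \emph{ordinary}. Let $V_i$
be the number of ordinary vertices of sort $i$. Let $D_i$ be the total
degree of all pieces of sort $i$, and put $D=D_1$. Let $o\ge2$ be the
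order of $gB$ in $G/B$ if this is finite, and let $o=3$ otherwise.
Ordinary vertices have finite weight, so those of sort less than $r$
have degree divisible by $o$. (If $gB$ has infinite order, there are
none.)

\begin{lemma}\label{L:count}
  \indent\par
  \begin{enumerate}
  \item $D_i=D+O(k)$ for all $i$.
  \item $V_1+\dots+V_r\ge(r-2)D-O(k)$.
  \item If the target has sort $r$, the pieces of sort $r$ can be
    divided into $o$ families, each of total degree $D/o+O(k)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1. Only $O(k)$ edges end on links. By Lemma~\ref{L:reduced} every
  other edge with letter $s_{i+1}$ joins a piece of sort $i$ to a
  piece of sort $i+1$. The pieces of these sorts carry $D_i$ and
  $D_{i+1}$ ends with this letter. The claim follows, and the number
  of edges is $E=rD+O(k)$.

  2. We may assume $E>0$. Add the outside of $\Delta$ as a further
  vertex, to get a graph on the sphere. A \emph{corner} is an arc
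  between consecutive ends at a vertex of this graph. Call it
  \emph{regular} if it lies within one piece; if $k=0$, all corners
  count as regular. Only $O(k)$ corners are not regular. Consider a
  boundary cycle of a face in which all corners are regular. At a
  corner of sort $i$ it changes between the letters $s_i$ and
  $s_{i+1}$, and consecutive corners have different sorts. So it runs
  through $s_1,\dots,s_r$ cyclically, in one direction, and has length
  at least $r$. The number $F$ of boundary cycles is therefore at most
  $2E/r+O(k)$. Euler's formula, summed over the components which
  contain an edge, gives
  \[(V_1+\dots+V_r+2)-E+F\ge2,\]
  and the claim follows.

  3. Map $W$ onto the dihedral group
  $Q=\langle\xi,\zeta\mid\xi^2,\zeta^2,(\xi\zeta)^o\rangle$ by sending
  $s_1$ and $s_r$ to $\xi$ and the other letters to $\zeta$. All
  vertices of sort less than $r$ are ordinary, so the word of every
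  vertex maps to $1$. Hence the regions into which the picture divides
  $\Delta$ can be coloured by elements of $Q$, in such a way that
  crossing an edge multiplies the colour on the right by the image of
  its letter.

  Let $K(i,\alpha)$ be the number of regular corners of sort $i$ that
  face a region of colour $\alpha$. Let $K'(i,\alpha)$ be the number
  of sides of edges with letter $s_i$ that face such a region. A
  regular corner of sort $i$ lies between a side of an $s_i$-edge and
  a side of an $s_{i+1}$-edge. All but $O(k)$ sides of these edges
  meet exactly one regular corner of sort $i$. So
  \[K'(i,\alpha)=K(i,\alpha)+O(k)=K'(i+1,\alpha)+O(k).\]
  Passing to the other side of an edge shows that
  $K'(1,\alpha)=K'(1,\alpha\xi)$ and
  $K'(2,\alpha)=K'(2,\alpha\zeta)$. Hence all the numbers
  $K(i,\alpha)$ agree up to $O(k)$.

  The colours around a piece of sort $r$ lie in one of the $o$ cosets
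  $\{\alpha,\alpha\xi\}$. Divide these pieces into families
  accordingly. The number of regular corners in a family is twice its
  total degree, up to $O(k)$, which proves the claim.
\end{proof}

Let $q$ be the degree of the target, and let $h=g_i$, where $i$ is the
sort of the target. Let $S_i$ be the total degree of the segments of
sort $i$ other than the target.

\begin{lemma}\label{L:estimate}
  \indent\par
  \begin{enumerate}
  \item We have $k\ge1$, and the total length of the links of $\omega$
    is $O(k)$.
  \item If some $g_i$ has infinite order, then $S_1+\dots+S_r=O(k)$.
    If in addition $h$ is not straight, then $q=O(k)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $L_i(n)=d(e_i,g_i^ne_i)$. Call two sorts \emph{similar} if both
  are less than $r$ or both equal $r$. Similar sorts have the same
  functions $m_i$, $M_i$ and $L_i$. We write $m,M,L$ and $\tau$ for
  the data of $h$. Let $\mathcal P$ be the set of pieces other than
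  the target whose sort is similar to that of the target. Then
  \begin{equation}\label{e:signed}
    q=\sum_{P\in\mathcal P}\epsilon_P\deg P+O(k)
    \qquad\text{for suitable }\epsilon_P\in\{0,1,-1\}.
  \end{equation}
  If the target has sort less than $r$, this follows by comparing its
  sort with another such sort in Lemma~\ref{L:count}(1). Otherwise
  compare its family with another family in Lemma~\ref{L:count}(3).

  1. Suppose that $k=0$, so that \eqref{e:signed} is exact and
  $\omega=(a,n,a)$. If $\omega$ is the target, its value is at most
  $M(q)\le\sum_{P\in\mathcal P}M(\deg P)$, which is the weight of
  $\mathcal P$. If the target is a vertex, its value $m(q)$ is also at
  most the weight of $\mathcal P$. This follows from \eqref{e:sub} and
  \eqref{e:signed}, as $|\omega|\ge m(n)$ in case
  $\omega\in\mathcal P$. Neither is possible in a violation. So
  $k\ge1$.

  Now the end points of all segments are end points of links. The
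  length of a segment $P$ of sort $i$ is thus within $2\rho$ of
  $L_i(\deg P)$. Also $m_i\le L_i\le M_i$. Let $w$ be the total weight
  of the pieces other than the target. By the definition of a
  violation,
  \begin{equation}\label{e:viol}
    w+\text{total length of the links}\le L(q)+2\rho.
  \end{equation}
  On the other hand $L(q)\le w+O(k)$, by \eqref{e:signed} and the
  subadditivity of $L$. This proves the first part.

  2. We begin by bounding the number of vertices of small degree.

  \medskip\noindent Claim: Let $1\le n\le4$ and $g_i^n\ne1$. Suppose
  that $i$ is not similar to the sort of the target, or that $h$ is
  not straight. Then the number $\nu$ of ordinary vertices of sort $i$
  and degree $n$ is $O(k)$.

  \medskip\noindent Proof: We have $M_i(n)>0$, and we may assume that
  $M_i(n)$ is finite, since otherwise $\nu=0$. If the sorts are not
  similar, these vertices do not occur in \eqref{e:signed}. Then
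  $L(q)\le w-\nu M_i(n)+O(k)$, and \eqref{e:viol} gives the claim. If
  the sorts are similar and $h$ is not straight, choose $\theta$ with
  $n\tau<\theta<M(n)$. Then $L(nt)-\theta|t|$ is bounded above for
  $t\in\Z$. Our vertices together contribute $nt$ to \eqref{e:signed},
  for some $|t|\le\nu$. So
  \[L(q)\le w-\nu M(n)+\nu\theta+O(k),\]
  and again \eqref{e:viol} gives the claim.
  \medskip

  Suppose that $h$ is not straight. Let $n_i$ be the minimum of $5$
  and the order of $g_i$ in $G$. By the claim $V_i\le D/n_i+O(k)$.
  Since some $g_i$ has infinite order, $(n_1,n_2,n_3)$ is
  componentwise at least $(5,5,2)$ or at least $(3,3,5)$ in case (I),
  and $(n_1,\dots,n_4)=(2,2,2,5)$ in case (II). In each case
  $\sum1/n_i<r-2$. So Lemma~\ref{L:count}(2) gives $D=O(k)$, which
  implies both assertions.

  Suppose from now on that $h$ is straight. Then $L(n)-\tau|n|$ is
  non-negative and bounded. So \eqref{e:viol} implies
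  \begin{equation}\label{e:straight}
    \sum_{P\in\mathcal P}\deg P\le q+O(k).
  \end{equation}

  Assume that the target has sort less than $r$. As $h$ has infinite
  order, we are in case (I). Sorts $1$ and $2$ are treated alike, so
  let the target have sort $1$. Now \eqref{e:straight} says that
  $2D-q\le q+O(k)$. Hence $V_1+S_1\le D_1-q=O(k)$. By the claim only
  $O(k)$ vertices of sort $3$ have degree $1$, and no vertex of sort
  $2$ has degree $1$. So $V_i\le(D-S_i)/2+O(k)$ for $i=2,3$. By
  Lemma~\ref{L:count}(2) we conclude that $S_2+S_3=O(k)$.

  Assume finally that the target has sort $r$. Then
  \eqref{e:straight} says that $q\ge D/2-O(k)$, while
  $q\le D/o+O(k)$ by Lemma~\ref{L:count}(3). If $o\ge3$, this gives
  $D=O(k)$. So let $o=2$. We have
  \[V_r\le D_r-q-S_r\le D/2-S_r+O(k).\]
  The vertices of sort $i<r$ have even degree. In case (I) the claim
  shows that only $O(k)$ of them have degree $2$, so
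  $V_i\le(D-S_i)/4+O(k)$ for $i=1,2$. In case (II) we have
  $V_i\le(D-S_i)/2+O(k)$ for $i=1,2,3$. In both cases
  \[V_1+\dots+V_r\le(r-2)D-\tfrac14(S_1+\dots+S_r)+O(k),\]
  and Lemma~\ref{L:count}(2) completes the proof.
\end{proof}

\section{Proof of Proposition \ref{P:link}}\label{S:proof}

Consider first the system of links $(e_1,1,e_i,T)$, $2\le i\le r$. Its
pseudometric has finite values, because the $c_i$ generate $\Gamma$.
We may take $\rho=1$, whatever $T$ is. By Lemma~\ref{L:estimate}(1) a
minimal violation would have $k\geq1$ and $Tk\le Ck$, with $C$
independent of $T$. So the system is admissible for all $T>C$, and
hence good for all $T>C$.

Now let $\Lambda$ be good, and let $x=\gamma a_0$, $j$ and $\eps$ be
given. We will join $x$ to a point $z\in\U_j$ which imitates $x$ under
the powers $g_j^n$ with $|n|\le N$. Lemma~\ref{L:estimate} will show
that higher powers occur too rarely to matter.

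\medskip\noindent Step 1. The constants.
Choose $0<\eta\le\min(1,\eps/2)$ such that $\Lambda-2\eta$ is
admissible. Put $d_0=d_{\Lambda-2\eta}$ and $\delta=\eta/4$. Let
$A\subset Z$ consist of $a_0$, the base points and the end points of
the links in $\Lambda$, and put $A_j=A\cap\U_j$. Choose
$\rho\ge d_0(x,e_j)+1$ so large that it bounds the distances from the
points of $A$ to their base points, and the word lengths of $\gamma$
and of the labels in $\Lambda$. Let $C$ be a constant for both
estimates of Lemma~\ref{L:estimate}(2) with this $\rho$.

Choose an integer $N\ge16\rho C/\eta$, $N\ge1$. If $g_j$ has finite
order, let $N$ also exceed this order. If $g_j$ is straight, say
$M_j(t)=t\tau$ with $t\ge1$ and $\tau$ belonging to $g_j$, we make one
more demand. For $y,y'\in A_j\cup\{x\}$ consider the sequence
\[\beta(n)=d_0(y,c_j^ny')-\tau n\qquad(n\ge0).\]
It satisfies $\beta(n+t)\le\beta(n)$, and it is bounded below since
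$d_0(e_j,c_j^ne_j)\ge\tau n$. So it converges along each residue class
modulo $t$. We take $N$ so large that, for each of the finitely many
pairs $y,y'$ and each $n>N$, there is $n'$ with
\begin{equation}\label{e:beta}
  0\le n'\le N,\qquad n'\equiv n\pmod t,\qquad
  \beta(n')\le\beta(n)+\delta.
\end{equation}

\medskip\noindent Step 2. The new link.
By admissibility, the metric quotient of $(X,d_0)$ contains $\U_j$,
the isometry $c_j$ extends $g_j$, and
$m_j(n)\le d_0(x,c_j^nx)\le M_j(n)$ for all $n$. Apply
Proposition~\ref{P:disp} to $x$ and
$F_0=\{g_j^na:a\in A_j,\ |n|\le N\}$. We obtain $z\in\U_j$, and after
moving it slightly we may assume $z\notin A$. Put $\bar z=x$, and
$\bar a=a$ for $a\in A$. For $a,b\in A_j\cup\{z\}$ we then have
\begin{equation}\label{e:close}
  |d(a,g_j^nb)-d_0(\bar a,c_j^n\bar b)|\le
  \begin{cases}\delta&\text{if }|n|\le N,\\
    4\rho&\text{for all }n.\end{cases}
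\end{equation}
The second bound follows from (A1), since $d(z,e_j)\le\rho$ and hence
$d_0(z,x)\le2\rho$. If $g_j$ has finite order, both distances in
\eqref{e:close} depend only on $n$ modulo this order, so the first
bound holds for all $n$.

If $g_j$ is straight, we have the one-sided estimate
\begin{equation}\label{e:oneside}
  d(a,g_j^nb)\le d_0(\bar a,c_j^n\bar b)+2\delta\qquad\text{for all }n.
\end{equation}
To prove it we may assume $n>N$, exchanging $a$ and $b$ if $n<-N$. With
$n'$ as in \eqref{e:beta} for the pair $\bar a,\bar b$,
\[d(a,g_j^nb)\le d(a,g_j^{n'}b)+(n-n')\tau
\le\beta(n')+\delta+n\tau\le\beta(n)+2\delta+n\tau,\]
which is \eqref{e:oneside}.

Let $\Lambda'$ be obtained from $\Lambda$ by adding the link
$(z,\gamma,a_0,\eps)$. Then $d_{\Lambda'}(z,x)\le\eps$. It remains to
show that $\Lambda'-\eta$ is admissible.

\medskip\noindent Step 3. Comparison with the old pseudometric.
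Suppose that $\Lambda'-\eta$ is not admissible. Take a minimal
violation, with closed path $\omega$. It has $k\ge1$ links and $k$
segments, and all their end points lie in $A\cup\{z\}$. For a step
$\sigma$ of $\omega$ from $a$ to $b$ put
\[|\sigma|_0=d_0(\bar a,\lambda(\sigma)\bar b).\]
We claim that if all lengths $|\sigma|$ are replaced by $|\sigma|_0$,
the value of the target is at most the total weight of the links and
the other pieces.

Let $\omega$ start at $a$, and put $y=\bar a$. By invariance, the
numbers $|\sigma|_0$ are the successive distances along a chain of
points in $(X,d_0)$ from $y$ to $\lambda(\omega)y$. If the target is a
segment, then $d_0(y,\lambda(\omega)y)\le\|\lambda(\omega)\|$ is at
most the weight of the vertices, and the claim is the triangle
inequality. If the target is a vertex of sort $i$ and degree $q$, then
$\lambda(\omega)=\kappa uc_i^{\pm q}u\inv$, where $u\in\Gamma$ and
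$\|\kappa\|$ is at most the weight of the ordinary vertices. By (A2),
\[m_i(q)\le d_0(y,uc_i^{\pm q}u\inv y)
\le\sum_\sigma|\sigma|_0+\|\kappa\|,\]
as claimed.

\medskip\noindent Step 4. The errors.
Every link $\sigma$ of $\omega$ satisfies $|\sigma|_0\le|\sigma|-\eta$.
For the old links this holds by the choice of $d_0$. For the new link
we have $|\sigma|_0=0$ and $|\sigma|=\eps-\eta\ge\eta$. So returning
from $|\cdot|_0$ to the true lengths increases the weight of the links
by at least $\eta k$.

By (A1), segments of sort different from $j$ have
$|\sigma|_0=|\sigma|$. A segment of sort $j$ other than the target has
$|\sigma|\ge|\sigma|_0-\delta$, unless $g_j$ has infinite order and
the degree exceeds $N$. By Lemma~\ref{L:estimate}(2) there are at most
$Ck/N$ such exceptions, and they satisfy
$|\sigma|\ge|\sigma|_0-4\rho$.

Suppose that the target is a segment $\sigma$ of sort $j$ and degree
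$q$. By \eqref{e:close} and \eqref{e:oneside} we have
$|\sigma|\le|\sigma|_0+2\delta$, unless $q>N$ and $g_j$ has infinite
order and is not straight. In that case $N<q\le Ck$ by
Lemma~\ref{L:estimate}(2), so
\[|\sigma|\le|\sigma|_0+4\rho\le|\sigma|_0+4\rho Ck/N.\]

Altogether, the loss of weight on the segments and the gain in the
value of the target add up to at most
\[2\delta k+8\rho Ck/N\le\eta k.\]
This is covered by the gain on the links. By Step 3, the value of the
target is therefore at most the total weight of the links and the
other pieces for the true lengths as well. This contradicts the
definition of a violation.\qed

\section{Application to covering numbers}\label{S:appl}

To see that Theorem~\ref{T:main} is optimal we need an isometry which
is not conjugate to its inverse. We adapt Melleray's construction of
isometries with a prescribed set of fixed points
\cite[Section 3.2]{Melleray}.

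\begin{example}\label{E:examples}\upshape
  Let a countable group $H$ act isometrically on a non-empty finite
  rational metric space $P$. We build countable $H$-spaces
  $P=Y_0\subset Y_1\subset\cdots$. At each stage choose a non-empty
  finite $F\subset Y_k$ and a positive rational function $p$ on $F$
  with $|p(u)-p(v)|\le d(u,v)\le p(u)+p(v)$. Add an orbit
  $\{y_\alpha:\alpha\in H\}$ with
  \begin{align*}
    d(y_\alpha,x)&=\min_{u\in F}\bigl(p(u)+d(\alpha u,x)\bigr)
    &&(x\in Y_k),\\
    d(y_\alpha,y_{\alpha'})&=\min_{u,v\in F}
    \bigl(p(u)+d(\alpha u,\alpha'v)+p(v)\bigr)&&(\alpha\ne\alpha').
  \end{align*}
  If every pair $(F,p)$ is eventually chosen, the union is the
  rational Urysohn space, and $H$ acts on its completion $\U$. Every
  $\alpha\ne1$ is unbounded, because $d(y_1,y_\alpha)\ge2\min p$.
  \begin{enumerate}
  \item Let $H$ be the symmetric group on three letters, and let $P$
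    be a point. We get an unbounded involution, and an unbounded
    isometry of order $3$ which is conjugate to its inverse.
  \item Let $P$ be a finite graph whose automorphism group is cyclic
    of order $3$, viewed as a metric space with distances $1$ and $2$.
    Such a graph exists because every finite group is the automorphism
    group of a finite graph \cite{Frucht}. Let $H=\langle h\rangle$ be
    infinite cyclic, with $h$ acting non-trivially on $P$. The
    inequality
    \[\liminf_{|n|\to\infty}d(x,h^ny)\ge d(x,P)+d(y,P)\]
    is trivial on $P$, is preserved by the formulas above, and passes
    to the completion. So $P$ is the set of periodic points of $h$ in
    $\U$. An isometry conjugating $h$ to $h\inv$ would thus preserve
    $P$, and would conjugate $h|_P$ to its inverse in a group of order
    $3$. Hence the unbounded isometry $h$ is not conjugate to $h\inv$.
  \end{enumerate}
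\end{example}

\begin{corollary}
  Let $g$ be an unbounded isometry of\/ $\U$, and let $n(g)$ be the
  least $n$ such that every element of $G$ is a product of $n$
  conjugates of $g$. Then
  \[n(g)=\begin{cases}
  2&\text{if $g^2\ne1$ and $g$ is conjugate to $g\inv$,}\\
  3&\text{otherwise.}\end{cases}\]
  Both values occur. Moreover, the products of two conjugates of $g$
  include all non-trivial isometries if and only if $g^2\neq1$.
\end{corollary}

\begin{proof}
  Clearly $n(g)>1$. The identity is a product of two conjugates of $g$
  exactly when $g$ is conjugate to $g\inv$. A product of two
  involutions is conjugate to its inverse, so the isometry in
  Examples~\ref{E:examples}(2) is not such a product. Everything now
  follows from Theorem~\ref{T:main} and
  Examples~\ref{E:examples}(1).
\end{proof}

In the quotient the exceptions disappear.

\begin{corollary}
  Every element of $G/B$ is a product of two conjugates of any
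  non-trivial element of $G/B$.
\end{corollary}

\begin{proof}
  Cameron and Vershik \cite[Section 3]{CV} showed that $B$ is dense in
  $G$ for the topology of pointwise convergence. So $B$ is not
  abelian. Let $g\notin B$. If all elements of $gB$ were involutions,
  conjugation by $g$ would invert every element of $B$, and $B$ would
  be abelian. We may therefore assume $g^2\ne1$. Every coset of $B$
  contains a non-trivial isometry, and Theorem~\ref{T:main}(1) applies
  to it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHO} C.~Abbott, D.~Hume and D.~Osin, \emph{Extending group
  actions on metric spaces}, arXiv:1703.03010.

\bibitem{BSWY} T.~Bernert, R.~Sullivan, J.~Winkel and S.~Yang,
  \emph{Determining the normal subgroups of the automorphism groups of
  ultrahomogeneous structures via stabilisers}, arXiv:2603.27890.

\bibitem{CV} P.~J.~Cameron and A.~M.~Vershik, \emph{Some isometry
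  groups of the Urysohn space}, Ann. Pure Appl. Logic 143 (2006),
  70--78.

\bibitem{Droste} M.~Droste, \emph{Cubes of conjugacy classes covering
  the infinite symmetric group}, Trans. Amer. Math. Soc. 288 (1985),
  381--393.

\bibitem{Frucht} R.~Frucht, \emph{Herstellung von Graphen mit
  vorgegebener abstrakter Gruppe}, Compositio Math. 6 (1939),
  239--250.

\bibitem{Graev} M.~I.~Graev, \emph{Free topological groups}, Amer.
  Math. Soc. Translation 35 (1951).

\bibitem{Li} Y.~Li, \emph{Automorphism groups of homogeneous
  structures with stationary weak independence relations},
  arXiv:1911.08540.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group
  Theory}, Springer, 1977.

\bibitem{Melleray} J.~Melleray, \emph{Geometry in Urysohn's universal
  metric space}, arXiv:math/0505508.

\bibitem{Moran} G.~Moran, \emph{Products of involution classes in
  infinite symmetric groups}, Trans. Amer. Math. Soc. 307 (1988),
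  745--762.

\bibitem{TZ} K.~Tent and M.~Ziegler, \emph{On the isometry group of
  the Urysohn space}, J. London Math. Soc. (2) 87 (2013), 289--303;
  arXiv:1109.3811.

\bibitem{Truss} J.~K.~Truss, \emph{The automorphism group of the
  random graph: four conjugates good, three conjugates better},
  Discrete Math. 268 (2003), 257--271.

\end{thebibliography}

\end{document}
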